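# A short proof that the Di Scala–Kasuya–Zuddas surfaces embed in no compact complex surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Scala, Kasuya and Zuddas constructed non-Kähler complex surfaces $E(\rho_1,\rho_2)$ diffeomorphic to $\mathbb R^4$. Using the classification of surfaces, they proved that none of them embeds holomorphically in a compact complex surface. We give a one-page proof whose only non-elementary input is the finite-dimensionality of the cohomology of a holomorphic vector bundle on a compact complex manifold. The proof uses neither the theory of compact surfaces nor the topology of $E(\rho_1,\rho_2)$. It also finds the exact radius in the base at which embeddability fails.

## 1. The surfaces and the theorem

We recall the definition from [1, 2]. Fix numbers $0<\rho_0<\rho_1<1/\rho_2<1$ and put
$$
T=\bigl(\mathbb C^*\times\{0<|w|<\rho_1\}\bigr)\big/\,(z,w)\sim(wz,w),
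\qquad A=\{u\in\mathbb C:1<|u|<\rho_2\}.
$$
Thus $T$ is the family of elliptic curves $\mathbb C^*/w^{\mathbb Z}$. We write $[z,w]$ for its points. Let $W_1$ be Kodaira's completion of $T$ by a nodal fibre over $w=0$, and let
$$
W_2=A\times\{w\in\mathbb{CP}^1:\rho_0<|w|\le\infty\}.
$$
(In [1, 2] the second coordinate on $W_2$ is $1/w$.) The surface $E=E(\rho_1,\rho_2)$ is obtained by gluing $W_2$ to $W_1$ over $\rho_0<|w|<\rho_1$ by the rule
$$
(u,w)=[\varphi(w)u,\,w],\qquad
\varphi(w)=\exp\Bigl(\frac{(\log w)^2}{4\pi i}-\frac{\log w}{2}\Bigr). \tag{1}
$$
A change of branch multiplies $\varphi(w)$ by a power of $w$, so (1) is well defined. The formula for $\varphi$ will play no further role.

The coordinate $w$ defines a holomorphic map $E\to\mathbb{CP}^1$. For $\rho_1<r<\infty$, consider the open subsets
$$
E_r=\{|w|<r\}\subset E,\qquad E_r^*=\{0<|w|<r\}\subset E .
$$

**Theorem 1.** *If $r>1/\rho_2$, then $E_r^*$ cannot be holomorphically embedded in any compact complex surface. In particular, $E(\rho_1,\rho_2)$ cannot be holomorphically embedded in any compact complex surface.*

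As in [2], complex surfaces are nonsingular, and nothing is assumed about the complement of the image.

### Previous results

The assertion about $E$ is the main theorem of Di Scala, Kasuya and Zuddas [2]. I know of three earlier routes to it.

1. The proof in [2] starts from the diffeomorphism $E\cong\mathbb R^4$ established in [1]. It then argues by cases, using Kodaira's classification, the Miyaoka–Siu Kähler criterion, the theorems of Chow and Kodaira on algebraic dimension, and Kodaira's description of elliptic surfaces of class VII.

2. An argument of Enoki, recorded in [2, §4], shows more generally that no compact complex surface contains a null-homotopic immersed compact complex curve. It rests on the classification of surfaces carrying a null-homologous curve, including Enoki's theorem [3]. Its application to $E$ again uses the topology of $E$.

3. Kasuya and Zuddas [4] found a ball in $E$ with strictly pseudoconcave, overtwisted boundary. This also implies the theorem. The complement of the ball in a compact surface would be a holomorphic filling, whereas holomorphically fillable contact 3-manifolds are tight by results of Bogomolov–de Oliveira and Eliashberg–Gromov [5, 6].

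### What is new

The proof in §2 works directly from the definition of $E$ and has no case distinctions. It uses Laurent series, the identity theorem, basic facts about ordinary differential equations, the Mayer–Vietoris sequence, and the following textbook theorem, valid in every dimension.

**Finiteness theorem** (Cartan–Serre [7]). *If $X$ is a compact complex manifold and $\Theta$ is its sheaf of holomorphic vector fields, then $\dim_{\mathbb C}H^1(X,\Theta)<\infty$.*

Theorem 1 is also stronger than the theorem of [2]. It applies after the singular fibre and a neighbourhood of the fibre at infinity have been removed. In §3, which is independent of the proof, we show that the bound $1/\rho_2$ is sharp. We do not reprove Enoki's more general statement.

The idea is as follows. On the elliptic fibres, the flow of $z\partial_z$ for time $\log w$ is the identity. On the annular fibres with $|w|$ close to $1$, it sends $u$ to the different point $wu$. A compact ambient surface would let us continue the first relation analytically until it contradicts the second.

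## 2. Proof of Theorem 1

We have $E_r^*=T\cup P$, where $P=A\times\{\rho_0<|w|<r\}$. By (1), the vector fields $z\partial_z$ on $T$ and $u\partial_u$ on $P$ agree on the overlap. They define a nowhere vanishing holomorphic vector field $v$ on $E_r^*$.

Suppose that $E_r^*$ is embedded in a compact complex surface $X$. The dimensions agree, so $E_r^*$ is open in $X$. Fix $c$ with $0<c<\rho_0$, and let $F\subset T$ be the fibre $\{w=c\}$. It is compact, hence closed in $X$, and it is disjoint from $P$.

**Step 1. There is a holomorphic vector field $V$ on $X\setminus F$ with a pole along $F$.**

The open cover $X=(X\setminus F)\cup T$ gives the exact Mayer–Vietoris sequence
$$
H^0(X\setminus F,\Theta)\oplus H^0(T,\Theta)\longrightarrow H^0(T\setminus F,\Theta)\longrightarrow H^1(X,\Theta).
$$
The last space is finite-dimensional. Hence some nontrivial finite linear combination of the fields $(w-c)^{-k}v$, $k\ge1$, maps to zero in it. This combination equals $V-V_0$, with $V$ holomorphic on $X\setminus F$ and $V_0$ holomorphic on $T$. Since $v$ has no zeros, $V$ has a pole along $F$.

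**Step 2. On $E_r^*\setminus F$ we have $V=a(w)\,v$, where $a$ is holomorphic and has isolated zeros.**

Lift $V|_{T\setminus F}$ to the coordinates $(z,w)$, and write it as $\alpha\,z\partial_z+\beta\,w\partial_w$. Invariance under $(z,w)\mapsto(wz,w)$ means that
$$
\beta(wz,w)=\beta(z,w),\qquad \alpha(wz,w)=\alpha(z,w)+\beta(z,w).
$$
In terms of the Laurent expansions $\alpha=\sum\alpha_n(w)z^n$ and $\beta=\sum\beta_n(w)z^n$, this reads
$$
(w^n-1)\beta_n=0,\qquad (w^n-1)\alpha_n=\beta_n .
$$
For $n\ne0$ we get $\beta_n=\alpha_n=0$, because $|w|<1$. For $n=0$ the second equation gives $\beta_0=0$. Thus $V=\alpha_0(w)\,v$ on $T\setminus F$.

On $P$, write $V=g\,u\partial_u+h\,\partial_w$. The functions $h$ and $\partial g/\partial u$ vanish on $P\cap T$, hence on the connected set $P$. So $V=a(w)\,v$ on all of $E_r^*\setminus F$, with $a$ holomorphic on the connected domain $\{0<|w|<r,\ w\neq c\}$. By Step 1, $a$ is not identically zero.

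**Step 3. The field $V$ is complete on $X\setminus F$.**

For $t\in\mathbb C$, consider the real-time trajectories of $tV$, that is, the solutions of $\gamma'(s)=tV(\gamma(s))$. By Step 2, those that meet $T\setminus F$ have the form
$$
\gamma(s)=[e^{s\,t\,a(w)}z,\,w], \tag{2}
$$
and exist for all $s\in\mathbb R$. Every other trajectory stays in $X\setminus T$, which is a compact subset of $X\setminus F$. So it too exists for all $s$.

Let $\Phi_t$ be the time-one map of $tV$. By the holomorphic dependence of solutions on parameters and initial values, $(t,x)\mapsto\Phi_t(x)$ is a holomorphic map $\mathbb C\times(X\setminus F)\to X\setminus F$.

**Step 4. The contradiction.**

The set
$$
S=\{\zeta\in\mathbb C:\ \rho_0<|e^\zeta|<r,\ a(e^\zeta)\ne0\}
$$
is a strip with a closed discrete subset removed, so it is connected. Writing $w=e^\zeta$, we claim that
$$
\Phi_{\zeta/a(w)}(u,w)=(u,w)\qquad\text{for all }u\in A,\ \zeta\in S. \tag{3}
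$$
If $|w|<\rho_1$, then $(u,w)$ is a point $[z,w]$ of $T$, and by (2) the left side is $[wz,w]=[z,w]$. For fixed $u$, both sides of (3) are holomorphic maps $S\to X$. The identity theorem now gives (3) on all of $S$.

Since $r>1/\rho_2$, we can choose $\zeta\in S$ with $1/\rho_2<|w|<1$. Next choose $u$ with $1/|w|<|u|<\rho_2$. The path
$$
s\longmapsto(e^{s\zeta}u,\,w),\qquad 0\le s\le1,
$$
stays in $P$, because $1<|wu|\le|e^{s\zeta}u|\le|u|<\rho_2$. By Step 2 it is a trajectory of $tV$ for $t=\zeta/a(w)$. Therefore
$$
\Phi_{\zeta/a(w)}(u,w)=(wu,w)\neq(u,w),
$$
contradicting (3). $\blacksquare$

**Origins of the ideas.** Step 1 is the classical device for producing meromorphic functions on a compact Riemann surface [8, §14], applied to vector fields. The computation in Step 2 is an explicit form of the familiar fact that the family $\mathbb C^*/w^{\mathbb Z}$ has nonzero Kodaira–Spencer class.

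## 3. The radius is sharp

**Proposition 2.** *If $\rho_1<r\le1/\rho_2$, then $E_r$ embeds holomorphically in a smooth projective surface.*

Consider the Eisenstein series, holomorphic for $|w|<1$,
$$
Q(w)=1+240\sum_{n\ge1}\frac{n^3w^n}{1-w^n},\qquad
R(w)=1-504\sum_{n\ge1}\frac{n^5w^n}{1-w^n}.
$$
We use three classical facts.

**(a)** The surface $\mathcal W\subset\mathbb{CP}^2\times\{|w|<1\}$ with affine equation
$$
y^2=4x^3-\tfrac1{12}Q(w)\,x+\tfrac1{216}R(w)
$$
is smooth. Over $0<|w|<1$ it is the family $\mathbb C^*/w^{\mathbb Z}$, and over $|w|<\rho_1$ it is $W_1$. See [9, pp. 597–599] and [1, §3], where $x$ is shifted by $1/12$.

**(b)** Ramanujan's differential equations and Jacobi's product formula [10] give
$$
2QR'-3RQ'=\frac{R^2-Q^3}{w}=-1728\prod_{n\ge1}(1-w^n)^{24}.
$$
This function has no zeros in the unit disc.

**(c)** A projective variety has a projective resolution of singularities that is an isomorphism over its smooth locus [11].

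*Proof of Proposition 2.* Let $\mathcal W_r$ be the part of $\mathcal W$ over $|w|<r$. If $0<|w|<1/\rho_2$, no two distinct points of $A$ have ratio in $w^{\mathbb Z}$. Hence formula (1), used for $\rho_0<|w|<r$, extends the inclusion $W_1\subset\mathcal W_r$ to an embedding $E_r\hookrightarrow\mathcal W_r$. It remains to embed $\mathcal W_r$.

The map $G(\lambda,w)=(\lambda^4Q(w),\lambda^6R(w))$ has Jacobian determinant $2\lambda^9(2QR'-3RQ')$. By (b), it is a local biholomorphism on $\mathbb C^*\times\{|w|<1\}$.

Fix $r'$ with $r<r'<1$, and let $Q_n,R_n$ be the Taylor polynomials of $Q,R$ of degree $n$. Apply the inverse function theorem uniformly along the compact set $\{1\}\times\{|t|\le r'\}$. For large $n$ we obtain functions $\lambda_n,\psi_n$, holomorphic near the disc $|t|\le r'$, such that
$$
(Q_n(t),R_n(t))=G(\lambda_n(t),\psi_n(t)),
$$
with $\lambda_n(t)\to1$ and $\psi_n(t)\to t$ uniformly on that disc.

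Fix $n$ so large that $\lambda_n\ne0$ and $|\psi_n(t)-t|<r'-r$ on the disc. By Rouché's theorem, for each $|w|<r$ the equation $\psi_n(t)=w$ has exactly one solution $t(w)$ in $|t|<r'$, and this solution is simple. So $t(w)$ is holomorphic and injective. The fibrewise projective linear map
$$
(x,y,w)\longmapsto\bigl(\lambda_n(t)^2x,\ \lambda_n(t)^3y,\ t\bigr),\qquad t=t(w),
$$
identifies $\mathcal W_r$ with an open subset of the projective surface in $\mathbb{CP}^2\times\mathbb{CP}^1$ obtained as the closure of
$$
y^2=4x^3-\tfrac1{12}Q_n(t)\,x+\tfrac1{216}R_n(t).
$$
This open subset is smooth, so by (c) it embeds in a smooth projective surface. $\blacksquare$

Thus, for $r>\rho_1$, the surface $E_r$ embeds in a compact complex surface if and only if $r\le1/\rho_2$. These surfaces are all diffeomorphic to one another, by a radial stretch of $w$ in the region $|w|>\rho_1$. The obstruction found in §2 is therefore analytic rather than topological.
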